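\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb,bm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ii}{\Gamma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Optimal uniform decompositions for Iitaka dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

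\begin{abstract}
Assuming non-vanishing, Chen, Han, and Liu showed that pseudo-effective lc pairs of fixed dimension, with DCC coefficients and $\Qq$-Cartier boundary components, decompose uniformly into pairs whose Iitaka dimension is the invariant Iitaka dimension of the original pair. We find the least possible number of terms, and we determine exactly the coefficient sets for which the $\Qq$-Cartier hypothesis can be removed in all dimensions. These include all real hyperstandard sets. For general DCC sets we show that the hypothesis cannot be removed in any dimension at least three.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
All varieties in this paper are defined over $\mathbb C$.

When the boundary of an lc pair $(X/Z,B)$ has irrational coefficients, the Iitaka dimension $\kappa$ of $K_X+B$ can be $-\infty$ although its invariant Iitaka dimension $\kappa_\iota$ is non-negative. One would like to write $B$ as a convex combination of boundaries for which this does not happen, in a way that does not depend on $X$. The basic tool is the theory of uniform rational polytopes of Nakamura \cite{Nak16} and Han, Liu, and Shokurov \cite{HLS19}, which Chen, Han, and Liu \cite{CHL22} extended to Iitaka dimensions.

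\begin{defn}\label{defn: decomposition}
Let $a_1,\dots,a_k$ be positive real numbers with sum $1$. A \emph{decomposition} of an lc pair $(X/Z,B)$ with \emph{weights} $a_1,\dots,a_k$ is an expression $B=\sum_{i=1}^ka_iB_i$ such that, for each $i$, $B_i\geq0$, $(X,B_i)$ is lc, and
$$\kappa(X/Z,K_X+B_i)=\kappa_\iota(X/Z,K_X+B)\geq 0.$$
A class of pairs is \emph{uniformly decomposable} (with $k$ terms) if there are weights $a_1,\dots,a_k$ and a DCC set $\Ii_0$ such that every member has a decomposition with these weights and with $B_i\in\Ii_0$ for all $i$.
\end{defn}

Throughout the paper, $d$ is a positive integer and $\Ii\subset[0,1]$ is a DCC set containing $0$ and $1$. Let $\cP(d,\Ii)$ be the class of all $d$-dimensional lc pairs $(X/Z,B)$ with $B\in\Ii$ and $K_X+B$ pseudo-effective over $Z$. For $\Ii'\subset\Ii$, let $\cP(d,\Ii,\Ii')$ consist of those members for which every component of $B$ with coefficient outside $\Ii'$ is $\Qq$-Cartier. Thus $\cP(d,\Ii,\Ii)=\cP(d,\Ii)$.

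In this language, \cite[Theorem 1.1]{CHL22} says that $\cP(d,\Ii,\emptyset)$ is uniformly decomposable if the non-vanishing conjecture holds in dimension $d$. For projective $\Qq$-factorial pairs, \cite{CHL23} shows that the Iitaka fibration can be preserved as well. Non-vanishing is now available in all dimensions from the preprint \cite{Ope26} together with \cite{Has18}. We quote it as Theorem \ref{thm: nonvanishing} and use it only in Proposition \ref{prop: construction}. A reader who prefers to keep it as a hypothesis, as in \cite{CHL22}, should add it to our existence statements. Our lower bounds, counterexamples, and necessity statements do not depend on it.

Three questions remain after non-vanishing. Is the $\Qq$-Cartier hypothesis needed? (It is not when $\Ii$ is finite, by \cite[Theorem 1.4]{CHL22}.) How many terms are needed? When can the $B_i$ be taken rational?

\medskip

Let $\Ii(d)$ be the set of non-zero coefficients of projective lc pairs $(X,B)$ with $\dim X\leq d$, $B\in\Ii$, and $K_X+B\equiv0$. It contains $1$, and it is finite by \cite{HMX14}. Put
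$$k(d,\Ii):=\dim_{\Qq}\Span_{\Qq}\Ii(d).$$
We call a set $\Ii'\subset[0,1]$ \emph{tame} if there are positive real numbers $\rho_1,\dots,\rho_l$ such that every $\theta\in\Rr$ has a neighborhood in which all $\gamma\in\Ii'$ satisfy
\begin{equation}\label{eq: tame}
\theta-\gamma\in\Qq_{\geq0}\rho_1+\dots+\Qq_{\geq0}\rho_l.
\end{equation}
Our first result contains \cite[Theorem 1.1]{CHL22} as the case $\Ii'=\emptyset$.

\begin{thm}\label{thm: main}
Let $\Ii'\subset\Ii$ be tame and let $k:=k(d,\Ii)$.
\begin{enumerate}
\item The class $\cP(d,\Ii,\Ii')$ is uniformly decomposable with $k$ terms, and with all weights at least $\frac1{k+1}$.
\item It is not uniformly decomposable with fewer than $k$ terms, even if one considers only projective $\Qq$-factorial pairs.
\end{enumerate}
\end{thm}

\begin{ex}\label{ex: tame}
Finite sets are tame, and so are DCC sets whose closure lies in $\Qq$. For any finite set $R\subset[0,1]$ of real numbers, the hyperstandard set $\{1-\frac{\rho}{n}\mid\rho\in R,\ n\in\Zz_{>0}\}$ is tame. Finite unions of tame sets are tame. For all these sets we may take $\Ii'=\Ii$, so that no $\Qq$-Cartier hypothesis is left. A sequence of rational numbers increasing to an irrational number is not tame.
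\end{ex}

Taking for $\Ii'$ the coefficients of a single boundary, we obtain a statement for all lc pairs and all DCC sets.

\begin{cor}\label{cor: all pairs}
Every pair in $\cP(d,\Ii)$ has a decomposition with $k=k(d,\Ii)$ terms and with all weights at least $\frac{1}{k+1}$.
\end{cor}

It is natural to expect that $\cP(d,\Ii)$ is always uniformly decomposable. This is false, and both kinds of uniformity fail separately.

\begin{thm}\label{thm: counterexample}
There is a DCC set $\Ii$ with the following property. For every $d\geq3$ there are projective klt pairs in $\cP(d,\Ii)$ which admit neither decompositions with common weights, nor decompositions with coefficients in a common DCC set.
\end{thm}

In particular, $\Qq$-factoriality cannot be omitted from the decomposable Iitaka fibration conjecture \cite[Conjecture 1.8]{CHL23}. The bound $d\geq3$ is sharp, because the components of an lc boundary on a surface are always $\Qq$-Cartier (cf.\ \cite[Proposition 4.11]{KM98}). The closest earlier counterexample that we know is due to Xie \cite{Xie21}, who showed that nef polytopes are not uniform.

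The next theorem shows that, among sets with finite-dimensional $\Qq$-span, tameness is exactly the condition needed in Theorem \ref{thm: main}. It also governs rational decompositions. It was observed in \cite[Example 1.3]{CHL22} that these require a finite-dimensional span, and the theorem shows that this is not enough.

\begin{thm}\label{thm: tame}
The following are equivalent, where $F$ ranges over the finite subsets of $[0,1]$.
\begin{enumerate}
\item $\Ii$ is tame.
\item For all $d$ and $F$, the class $\cP(d,\Ii\cup F)$ is uniformly decomposable with $\Ii_0\subset\Qq$.
\item For all $F$, the projective pairs $(\Pp^2,B)$ in $\cP(2,\Ii\cup F)$ are uniformly decomposable with $\Ii_0\subset\Qq$.
\item $\Span_\Qq\Ii$ is finite-dimensional, and $\cP(d,\Ii\cup F,\Ii)$ is uniformly decomposable for all $d$ and $F$.
\end{enumerate}
\end{thm}

Finally, we give a criterion for arbitrary $\Ii'\subset\Ii$ which involves only the arithmetic of the two sets.

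\begin{defn}\label{defn: admissible}
A \emph{slope} is a $\Qq$-linear map $\lambda:\Rr\to\Rr$ with $\lambda(1)=0$. For a positive integer $s$, let $\Ii^{[s]}$ be the set of numbers which occur as a term of a sum $\gamma_1+\dots+\gamma_s\in\Zz$ with all $\gamma_j\in\Ii$. Let $\cA_s(\Ii,\Ii')$ be the set of functions $\mu:\Ii\to\Rr$ such that, for some $t>0$,
\begin{itemize}
\item[(A1)] the set $\{\gamma\pm t\mu(\gamma)\mid\gamma\in\Ii\}$ satisfies the DCC,
\item[(A2)] $t\,|\sum_j\mu(\gamma_j)|\leq\lceil\sum_j\gamma_j\rceil-\sum_j\gamma_j$ for all $\gamma_1,\dots,\gamma_s\in\Ii$, and
\item[(A3)] $\sum_jq_j\mu(\gamma_j)=0$ whenever $\gamma_1,\dots,\gamma_s\in\Ii'$, $q_1,\dots,q_s\in\Qq$, and $\sum_jq_j\gamma_j\in\Qq$.
\end{itemize}
Repetitions among the $\gamma_j$ are allowed.
\end{defn}

\begin{thm}\label{thm: criterion}
For any subset $\Ii'\subset\Ii$, the following are equivalent.
\begin{enumerate}
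\item $\cP(d,\Ii,\Ii')$ is uniformly decomposable for every $d$.
\item For every $s$, every slope agrees on $\Ii^{[s]}$ with some member of $\cA_s(\Ii,\Ii')$.
\end{enumerate}
When they hold, the least number of terms in dimension $d$ is $k(d,\Ii)$.
\end{thm}

There are two main geometric steps. The first is that, to keep $K_X+B$ $\Rr$-Cartier, a perturbation only has to respect the rational relations which involve a bounded number of coefficients (Proposition \ref{prop: cartier}). The second is that any finite collection of such relations can be imposed on a single projective pair of bounded dimension (Section \ref{sec5}).

\medskip

\noindent\textbf{Structure of the paper}. Section \ref{sec2} collects the results that we quote and some first consequences. Section \ref{sec3} shows that members of $\cA_s(\Ii,\Ii')$ give uniform perturbations. Section \ref{sec4} proves Theorem \ref{thm: main}. Section \ref{sec5} proves Theorems \ref{thm: counterexample}, \ref{thm: criterion}, and \ref{thm: tame}.

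\section{Preliminaries}\label{sec2}
Our conventions are those of \cite{KM98} and \cite[Section 2]{CHL22}. Varieties are normal and quasi-projective, and $X\to Z$ is projective. For a \emph{projective} pair, $Z$ is a point.

\subsection{Coefficient sets}
We write $B\in\Ii$ if the coefficients of $B$ lie in $\Ii$. If $B=\sum b_jD_j$ with distinct prime divisors $D_j$, and $\phi$ is a real function defined on the $b_j$, we put $\phi(B):=\sum\phi(b_j)D_j$. For $B\in\Ii$, we denote by $B^\circ$ the part of $B$ whose coefficients are not in $\Ii(d)$.

We use the following elementary facts freely. Closures, finite unions, and non-negative linear combinations (with fixed coefficients) of DCC sets satisfy the DCC. An equation $\sum_{j=1}^sc_jx_j=c$ with all $c_j>0$ has only finitely many solutions in a DCC set. In particular $\Ii^{[s]}$ is finite. For each $s$ there is $\delta_s\in(0,1)$ such that
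\begin{equation}\label{eq: delta}
\text{no sum of $s$ elements of $\bar\Ii$ lies in an interval $(N,N+\delta_s)$ with $N\in\Zz$.}
\end{equation}
Since $0\in\Ii$, statements on sums of $s$ terms apply to shorter sums too.

If (A1) and (A2) hold for $t$, they hold for every smaller positive number. It follows by averaging that $\cA_s(\Ii,\Ii')$ is a real vector space. By (A2), its members vanish at $0$ and $1$.

The \emph{rational envelope} of $\bm r\in\Rr^m$ is the set of solutions of all rational affine equations satisfied by $\bm r$. It equals $\{\bm r+\lambda(\bm r)\mid\lambda\text{ is a slope}\}$, where $\lambda$ acts on each coordinate.

\subsection{Pairs and singularities}
Every lc pair $(X,B)$ has a \emph{dlt modification} \cite[Theorem 10.4]{Fuj11}. This is a projective birational morphism $\pi:Y\to X$ such that $(Y,B_Y)$ is $\Qq$-factorial dlt and $K_Y+B_Y=\pi^*(K_X+B)$, where $B_Y$ is the strict transform of $B$ plus the reduced exceptional divisor.

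Suppose that $X$ is $\Qq$-factorial klt, $(X/Z,B)$ is lc, and $K_X+B$ is not pseudo-effective over $Z$. Then a $(K_X+B)$-MMP over $Z$ with scaling of an ample divisor ends with a Mori fiber space. This follows from \cite[Corollary 1.3.3]{BCHM10}, since $B$ plus a small ample divisor is $\Rr$-linearly equivalent to a klt boundary.

\begin{thm}[{\cite[Theorems 1.1 and 1.5]{HMX14}}]\label{thm: hmx}
Fix $d$ and a DCC set $I\subset[0,1]$.
\begin{enumerate}
\item The lc thresholds of $\Rr$-Cartier divisors $B\in I$ on lc varieties of dimension $d$ satisfy the ACC.
\item The coefficients of projective lc pairs $(X,B)$ with $\dim X\leq d$, $B\in I$, and $K_X+B\equiv0$ form a finite set.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm: local facts}
Let $(Y,\Delta)$ be a $\Qq$-factorial lc pair.
\begin{enumerate}
\item \textup{(\cite[Theorem 18.22]{Kol92})} The coefficients of the components of $\Delta$ through any point have sum at most $\dim Y$.
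\item \textup{(\cite[Corollary 1.6]{HX16})} If $Y\to X$ is projective and $K_Y+\Delta\equiv_X0$, then $K_Y+\Delta\sim_{\Rr,X}0$.
\end{enumerate}
\end{thm}

The real case of (2) follows from the rational case, because the boundaries supported on $\Supp\Delta$ which satisfy the hypotheses form a rational polytope.

\begin{thm}[{\cite[Corollary 3.2]{CHL22}, building on \cite{Nak16,HLS19}}]\label{thm: uniform polytope}
Let $\bm v_0\in[0,1]^m$. There is a rational polytope $P\ni\bm v_0$, depending only on $d$ and $\bm v_0$, with the following property. Let $X\to Z$ be projective with $\dim X=d$, let $G_1,\dots,G_m\geq0$ be Weil divisors on $X$, and put $G(\bm v):=\sum v_cG_c$. If $(X,G(\bm v))$ is lc and $K_X+G(\bm v)$ is pseudo-effective over $Z$ for $\bm v=\bm v_0$, then the same holds for all $\bm v\in P$.
\end{thm}

The reference gives a neighborhood of $\bm v_0$ in its rational envelope, and we take $P$ inside it. Non-vanishing is not needed for this result.

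\subsection{Iitaka dimensions and invariant Iitaka dimensions}
Let $D$ be an $\Rr$-divisor on $X$. If $|\lfloor nD\rfloor/Z|\neq\emptyset$ for some $n>0$, then $\kappa(X/Z,D)$ is the Iitaka dimension of $D$ on a very general fiber of the Stein factorization of $X\to Z$. Otherwise it is $-\infty$. If $D\sim_{\Rr,Z}G\geq0$, then $\kappa_\iota(X/Z,D):=\kappa(X/Z,G)$. If there is no such $G$, then $\kappa_\iota(X/Z,D):=-\infty$.

\begin{lem}\label{lem: kappa}
Let $D$ and $D'$ be $\Rr$-divisors on $X$.
\begin{enumerate}
\item If $D$ and $D'$ are $\Rr$-Cartier and both have $\kappa_\iota\geq0$, then $\kappa_\iota(X/Z,\frac12D+\frac12D')\geq\kappa_\iota(X/Z,D)$.
\item If $D$ is a $\Qq$-divisor, or if $\kappa(X/Z,D)\geq0$, then $\kappa(X/Z,D)=\kappa_\iota(X/Z,D)$.
\item Suppose that $D\sim_{\Rr,Z}G\geq0$ and that every component of $D$ with irrational coefficient is a component of $G$. Then $\kappa(X/Z,D)=\kappa_\iota(X/Z,D)\geq0$.
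\end{enumerate}
\end{lem}
\begin{proof}
For (1) and (2) see \cite[Lemma 4.3, Lemma 2.11, and Proposition 2.9]{CHL22}. For (3), choose $0\leq E\leq G$ such that $D-E$ is a $\Qq$-divisor. Then $\kappa(X/Z,D-E)\geq0$ by (2). Hence $\kappa(X/Z,D)\geq0$, and we apply (2) again.
\end{proof}

\begin{thm}[Non-vanishing]\label{thm: nonvanishing}
If $(X/Z,B)$ is lc and $K_X+B$ is pseudo-effective over $Z$, then $\kappa_\iota(X/Z,K_X+B)\geq0$.
\end{thm}

For $X$ smooth projective and $B=0$ this is proved in \cite{Ope26}; see also the survey \cite{CP26}. That case implies the case of projective lc pairs with real boundary by \cite[Theorem 1.4]{Has18}. The relative case follows by passing to the geometric generic fiber, cf.\ \cite[Lemma 3.2.1]{BCHM10}.

The next lemma forces certain coefficients of a decomposition to be rational.

\begin{lem}\label{lem: rigid}
Let $B=\sum a_iB_i$ be a decomposition of a projective lc pair $(X,B)$. Let $C$ be a complete curve in the smooth locus of $X$ which has non-negative intersection with every effective divisor, and assume that $(K_X+B)\cdot C=0$. Then $\mult_DB_i\in\Qq$ for every $i$ and every prime divisor $D$ with $D\cdot C>0$.
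\end{lem}
\begin{proof}
Choose $n_i>0$ with $|\lfloor n_i(K_X+B_i)\rfloor|\neq\emptyset$. Then
$$(K_X+B_i)\cdot C\geq\tfrac1{n_i}\{n_iB_i\}\cdot C\geq0.$$
The weighted sum of the left-hand sides is zero, so $\{n_iB_i\}\cdot C=0$ for all $i$.
\end{proof}

\subsection{Pseudo-effective thresholds}
The following lemma refines \cite[Corollary 2.15]{CHL22} by showing that only coefficients in $\Ii(d)$ can resist being decreased. The method, which applies Theorem \ref{thm: hmx} on a Mori fiber space, is that of \cite[Lemma 3.1]{Gon12} and \cite[Theorem 2.13]{CHL22}.

\begin{lem}\label{lem: gap}
There is $\eta\in(0,1)$, depending only on $d$ and $\Ii$, such that the following hold for every $\Qq$-factorial variety $X$ of dimension $d$.
\begin{enumerate}
\item If $B\in\bar\Ii$ and $(X,(1-\eta)B)$ is lc, then $(X,B)$ is lc.
\item If $X$ is klt and $(X/Z,B)\in\cP(d,\Ii)$, then $K_X+B-\eta B^\circ$ is pseudo-effective over $Z$.
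\end{enumerate}
\end{lem}
\begin{proof}
By Theorem \ref{thm: hmx}(1), assertion (1) holds for all small $\eta$.

For small $\eta$, there is no projective lc pair $(F,tB_F)$ with
\begin{equation}\label{eq: no cy}
\dim F\leq d,\qquad 0\neq B_F\in\Ii,\qquad 1-\eta\leq t<1,\qquad K_F+tB_F\equiv0.
\end{equation}
Otherwise there are such pairs with $t=t_n$ strictly increasing to $1$. Their coefficients lie in the DCC set $\{t_n\gamma\mid n\geq1,\ \gamma\in\Ii\}$, and hence in a finite set by Theorem \ref{thm: hmx}(2). So along a subsequence $t_n\gamma_n$ is a positive constant for suitable $\gamma_n\in\Ii$. Then $\gamma_n$ is strictly decreasing, which is impossible.

Fix $\eta$ with both properties, and suppose that (2) fails. A $(K_X+B-\eta B^\circ)$-MMP over $Z$ ends with a Mori fiber space $Y\to T$. Let $B_Y$ be the strict transform of $B$. Since $(1-\eta)B_Y\leq B_Y-\eta B_Y^\circ$, the pair $(Y,B_Y)$ is lc by (1), and $-(K_Y+(1-\eta)B_Y)$ is ample over $T$. On the other hand, $K_Y+B_Y$ is pseudo-effective over $Z$, hence nef over $T$. So $B_Y$ is ample over $T$, and $K_Y+tB_Y\equiv_T0$ for some $t\in(1-\eta,1]$.

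A general fiber cannot satisfy \eqref{eq: no cy}, so $t=1$. Therefore the horizontal components of $B_Y$ have coefficients in $\Ii(d)$, and $B_Y^\circ\equiv_T0$. This gives $K_Y+B_Y-\eta B_Y^\circ\equiv_T0$, a contradiction.
\end{proof}

\section{Uniform perturbation of DCC coefficients}\label{sec3}

\subsection{The $\Qq$-factorial case}
We first give a numerical condition on a map of coefficients which ensures that it preserves log canonicity and pseudo-effectivity. The idea of enclosing $B$ between two boundaries with coefficients in a finite set comes from \cite[Theorem 5.18]{HLS19} and \cite[Proposition 5.1]{CHL22}.

\begin{prop}\label{prop: q-factorial}
There is a positive integer $s$, depending only on $d$ and $\Ii$, with the following property. Let $\phi:\Ii\to\Rr$ satisfy
\begin{equation}\label{eq: floor ceiling}
\Big\lfloor\sum_{j=1}^s\gamma_j\Big\rfloor\leq\sum_{j=1}^s\phi(\gamma_j)\leq\Big\lceil\sum_{j=1}^s\gamma_j\Big\rceil\qquad\text{for all }\gamma_1,\dots,\gamma_s\in\Ii.
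\end{equation}
If $(X/Z,B)\in\cP(d,\Ii)$ and $X$ is $\Qq$-factorial klt, then $(X,\phi(B))$ is lc and $K_X+\phi(B)$ is pseudo-effective over $Z$.
\end{prop}
\begin{proof}
Let $\eta$ be as in Lemma \ref{lem: gap}. The set $\Ii\setminus\{0\}$ is bounded away from $0$. So it has a finite partition $\Ii_1\sqcup\dots\sqcup\Ii_m$ in which each element of $\Ii(d)$ forms a part by itself, and in which $h_c:=\min\Ii_c$ and $g_c:=\sup\Ii_c$ satisfy $h_c\geq(1-\eta)g_c$. Let $P_g$ and $P_h$ be the polytopes given by Theorem \ref{thm: uniform polytope} for $\bm g:=(g_c)$ and $\bm h:=(h_c)$.

The rational polyhedron $P_g-\Rr^m_{\geq0}$ is defined by finitely many inequalities $\sum n_cv_c\leq N$ with $n_c\in\Zz_{\geq0}$ and $N\in\Zz$. Likewise, $P_h+\Rr^m_{\geq0}$ is defined by finitely many inequalities $\sum n_cv_c\geq N$ with $n_c\in\Zz_{\geq0}$ and $N\in\Zz$. Choose $s$ with $s\geq\sum n_c$ for all these inequalities.

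Let $\phi$ and $(X/Z,B)$ be as in the statement. By \eqref{eq: floor ceiling}, $\phi(0)=0$ and $\phi\geq0$. Let $G_c$ be the reduced sum of the components of $B$ with coefficient in $\Ii_c$. Then
$$(1-\eta)G(\bm g)\leq B\leq G(\bm g)\qquad\text{and}\qquad B-\eta B^\circ\leq G(\bm h)\leq B.$$
By Lemma \ref{lem: gap}, $(X,G(\bm v))$ is lc and $K_X+G(\bm v)$ is pseudo-effective over $Z$ for $\bm v=\bm g$ and for $\bm v=\bm h$. So this holds for all $\bm v\in P_g\cup P_h$.

Any point $\bm\gamma\in\Ii_1\times\dots\times\Ii_m$ satisfies $\bm h\leq\bm\gamma\leq\bm g$, so it lies in both polyhedra. By \eqref{eq: floor ceiling} and the choice of $s$, so does $\phi(\bm\gamma):=(\phi(\gamma_c))_c$. Choose $\gamma_c$ to maximize $\phi$ among the coefficients of $B$ in $\Ii_c$, and arbitrarily if there are none. Then $0\leq\phi(B)\leq G(\phi(\bm\gamma))\leq G(\bm v)$ for some $\bm v\in P_g$, so $(X,\phi(B))$ is lc. Minimizing instead gives $\phi(B)\geq G(\bm v)$ for some $\bm v\in P_h$, so $K_X+\phi(B)$ is pseudo-effective over $Z$.
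\end{proof}

\subsection{The $\Rr$-Cartier condition}
A perturbation which respects all rational relations among the coefficients of $B$ keeps $K_X+B$ $\Rr$-Cartier, cf.\ \cite[Lemma 5.3]{HLS19}. For lc pairs, relations of bounded length suffice.

\begin{prop}\label{prop: cartier}
Let $(X,B=\sum b_jD_j)$ be an lc pair of dimension $d$, where the $D_j$ are distinct prime divisors and $b_j\geq b>0$. Let $D=\sum\mu_jD_j$. Assume that $\sum q_j\mu_j=0$ for all rational numbers $q_j$ such that $\sum q_jb_j\in\Qq$ and at most $2d/b$ of the $q_j$ are non-zero. Then $D$ is $\Rr$-Cartier, and its pullback to any dlt modification of $(X,B)$ is its strict transform.
\end{prop}
\begin{proof}
Let $\pi:Y\to X$ be a dlt modification, and let $D_Y$ and $D_{j,Y}$ be the strict transforms. By assumption $\mu_j=0$ if $b_j=1$. So $D_Y$ is supported on the fractional part of $B_Y$, and $(Y,B_Y+tD_Y)$ is dlt for all small $|t|$. Note that $K_Y+B_Y+tD_Y\sim_{\Rr,X}tD_Y$.

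Suppose that $D_Y\not\equiv_X0$. For a small $t$ of suitable sign, there is a $(K_Y+B_Y+tD_Y)$-negative extremal ray over $X$. It is spanned by a curve $C$, and $D_Y\cdot C\neq0$. Let $Y\dashrightarrow Y^+$ be the corresponding divisorial contraction or flip, which exists by \cite{BCHM10}. Then $Y^+$ is $\Qq$-factorial. The pair $(Y^+,B_{Y^+})$ is lc, because $K_{Y^+}+B_{Y^+}$ is the pullback of $K_X+B$.

We count the indices with $D_{j,Y}\cdot C\neq0$. The divisors $D_{j,Y}$ which are negative on $C$ all contain $C$. By Theorem \ref{thm: local facts}(1), there are at most $d/b$ of them. Those which are positive on $C$ are not contracted, and their transforms on $Y^+$ have a common point. Indeed, after a divisorial contraction they contain the image of $C$. After a flip they are negative on every flipped curve, so they contain it. Hence there are at most $d/b$ of these too.

Since $(K_Y+B_Y)\cdot C=0$ and the exceptional divisors have coefficient $1$, we have $\sum_j(D_{j,Y}\cdot C)b_j\in\Qq$. This relation has at most $2d/b$ non-zero terms. The hypothesis now gives $D_Y\cdot C=0$, a contradiction.

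Thus $D_Y\equiv_X0$. Theorem \ref{thm: local facts}(2), applied to $(Y,B_Y+tD_Y)$, shows that $D_Y\sim_{\Rr,X}0$. Therefore $D=\pi_*D_Y$ is $\Rr$-Cartier and $\pi^*D=D_Y$.
\end{proof}

\begin{thm}\label{thm: perturbation}
There is a positive integer $s=s(d,\Ii)$ such that $\Ii(d)\subset\Ii^{[s]}$ and the following holds. Let $\Ii'\subset\Ii$ and $\mu\in\cA_s(\Ii,\Ii')$. Then there is $t_0>0$ such that, for all $|t|\leq t_0$ and all $(X/Z,B)\in\cP(d,\Ii,\Ii')$, the pair $(X,B+t\mu(B))$ is lc and $K_X+B+t\mu(B)$ is pseudo-effective over $Z$.
\end{thm}
\begin{proof}
Intersecting a relation $K_X+B\equiv0$ with a general complete intersection curve shows that each element of $\Ii(d)$ is a term of an integral sum of elements of $\Ii$. So $\Ii(d)\subset\Ii^{[s]}$ for large $s$. We also take $s$ large enough for Proposition \ref{prop: q-factorial}, and at least $2d/\min(\Ii\setminus\{0\})$.

Let $t_1$ be a constant for which $\mu$ satisfies (A2), and put $t_0:=\delta_st_1$. For $|t|\leq t_0$, the map $\phi:=\id+t\mu$ satisfies \eqref{eq: floor ceiling}. Indeed, (A2) gives the upper bound and shows that integral sums do not change. Any other sum changes by at most $\delta_s$, so the lower bound follows from \eqref{eq: delta}.

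Write $B=B'+B''$, where $B'$ is the part with coefficients in $\Ii'$. The components of $B''$ are $\Qq$-Cartier, so $(X,B')$ is an lc pair. Let $\pi:Y\to X$ be a dlt modification of $(X,B')$. Its exceptional divisors are lc places of $(X,B')$, and $(X,B)$ is lc. Hence the pullback of each component of $B''$ is its strict transform. Thus $K_Y+B_Y=\pi^*(K_X+B)$, where $B_Y\in\Ii$ is the strict transform of $B$ plus the reduced exceptional divisor.

By (A3) and Proposition \ref{prop: cartier}, $\mu(B')$ is $\Rr$-Cartier and pulls back to its strict transform. As $\mu(1)=0$, we obtain
$$K_Y+\phi(B_Y)=\pi^*(K_X+\phi(B)).$$
It remains to apply Proposition \ref{prop: q-factorial} to $(Y/Z,B_Y)$.
\end{proof}

\section{Uniform decompositions for Iitaka dimensions}\label{sec4}

\subsection{From perturbations to decompositions}

\begin{prop}\label{prop: construction}
Let $\Ii'\subset\Ii$ and $s=s(d,\Ii)$. Let $R$ be a finite set with $\Ii(d)\subset R\subset\Ii$, and put $k:=\dim_\Qq\Span_\Qq R$. Let $\cM\subset\cA_s(\Ii,\Ii')$ be a linear subspace such that every slope agrees on $R$ with a member of $\cM$.

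Then there are weights $a_1,\dots,a_k\geq\frac1{k+1}$ and maps $\phi_1,\dots,\phi_k\in\id+\cM$ such that
\begin{enumerate}
\item each $\phi_i(\Ii)$ satisfies the DCC, and $\phi_i(R)\subset\Qq$, and
\item $B=\sum a_i\phi_i(B)$ is a decomposition for every $(X/Z,B)\in\cP(d,\Ii,\Ii')$.
\end{enumerate}
\end{prop}
\begin{proof}
\noindent\textbf{Step 1}. We choose the weights and the maps.

List the elements of $R$ as a vector $\bm r$, and let $V$ be its rational envelope. Since $1\in R$, we have $\dim V=k-1$. By hypothesis there is a linear map $V-\bm r\to\cM$, $\bm u\mapsto\mu_{\bm u}$, with $\mu_{\bm u}(\bm r)=\bm u$.

Consider the vectors $\bm u$ such that $\id+\mu_{\bm u}$ has DCC image and such that, for every pair in $\cP(d,\Ii,\Ii')$, the pair $(X,B+\mu_{\bm u}(B))$ is lc and $K_X+B+\mu_{\bm u}(B)$ is pseudo-effective over $Z$. They form a convex set. By (A1) and Theorem \ref{thm: perturbation}, this set contains a segment around $0$ in every direction. So it contains $2U$ for some open ball $U\subset V-\bm r$ centered at $0$.

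Take a $(k-1)$-simplex in $\bm r+U$ with barycenter $\bm r$, and move its vertices slightly to rational points $\bm r+\bm u_i$ of $V$. The barycentric coordinates $a_i$ of $\bm r$ remain at least $\frac1{k+1}$. Put $\mu_i:=\mu_{\bm u_i}$ and $\phi_i:=\id+\mu_i$. Then (1) holds and $\sum a_i\phi_i=\id$.

\medskip
\noindent\textbf{Step 2}. We compare the Iitaka dimensions.

Fix $(X/Z,B)\in\cP(d,\Ii,\Ii')$ and $i$, and put $L_t:=K_X+B+t\mu_i(B)$. By Theorem \ref{thm: nonvanishing}, $\kappa_\iota(X/Z,L_t)\geq0$ for $|t|\leq2$. Since $L_1=\frac12(L_0+L_2)$ and $L_0=\frac12(L_1+L_{-1})$, Lemma \ref{lem: kappa}(1) gives $\kappa_\iota(X/Z,L_1)=\kappa_\iota(X/Z,L_0)$.

Apply Lemma \ref{lem: gap}(2) and Theorem \ref{thm: nonvanishing} on a dlt modification of $(X,B)$, and push forward. We get $L_0\sim_{\Rr,Z}G\geq\eta B^\circ$. Hence $L_1\sim_{\Rr,Z}G'\geq\frac\eta2B^\circ$. As $\phi_i(\Ii(d))\subset\Qq$, every component of $L_1$ with irrational coefficient is a component of $B^\circ$. By Lemma \ref{lem: kappa}(3), $\kappa(X/Z,L_1)=\kappa_\iota(X/Z,L_1)\geq0$. This proves (2).
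\end{proof}

\begin{rem}
Replacing $U$ by $\tau U$ for a given $\tau\in(0,1)$, we get $\phi_i(B)=(1-\tau)B+\tau B_i'$, where $(X,B_i')$ is lc and $K_X+B_i'$ is pseudo-effective over $Z$. So, as in \cite[Theorem 5.6]{CHL22}, the terms inherit the klt property and the bigness of $B$ or of $K_X+B$. They are $(1-\tau)\epsilon$-lc if $(X,B)$ is $\epsilon$-lc.
\end{rem}

\subsection{Proof of Theorem \ref{thm: main}}
For $\Ii'=\emptyset$, the function constructed in the next lemma is the perturbation used in \cite[Proposition 5.1]{CHL22}.

\begin{lem}\label{lem: tame admissible}
Let $\Ii'\subset\Ii$ be tame. For every $s$ and every slope $\lambda$, there is $\mu\in\cA_s(\Ii,\Ii')$ which agrees with $\lambda$ on $\Ii'\cup\Ii^{[s]}$.
\end{lem}
\begin{proof}
Let $C:=1+\max_i|\lambda(\rho_i)|/\rho_i$. Then \eqref{eq: tame} implies
\begin{equation}\label{eq: lipschitz}
|\lambda(\theta)-\lambda(\gamma)|\leq C(\theta-\gamma).
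\end{equation}
Each $\theta\in\bar\Ii$ has an open neighborhood in which all $\gamma\in\Ii$ satisfy $0\leq\theta-\gamma<\delta_s/s$ and all $\gamma\in\Ii'$ satisfy \eqref{eq: lipschitz}. Finitely many of these neighborhoods cover $\bar\Ii$. So there is a map $g:\Ii\to\bar\Ii$ with finite image such that $0\leq g(\gamma)-\gamma<\delta_s/s$, and such that \eqref{eq: lipschitz} holds for $\gamma\in\Ii'$ and $\theta=g(\gamma)$. We may redefine $g$ to be the identity on the finite set $\Ii^{[s]}$. Put
$$\mu(\gamma):=\lambda(\gamma)\ \text{ for }\gamma\in\Ii',\qquad\mu(\gamma):=\lambda(g(\gamma))\ \text{ for }\gamma\notin\Ii'.$$
Then $\mu=\lambda$ on $\Ii'\cup\Ii^{[s]}$, and (A3) holds.

For (A2), let $\sigma:=\sum_{j=1}^s\gamma_j$ and $\sigma':=\sum_{j=1}^sg(\gamma_j)$. By \eqref{eq: delta}, $\sigma\leq\sigma'\leq\lceil\sigma\rceil$. There are only finitely many possible $\sigma'$, and $\lambda$ vanishes on $\Zz$. So $|\lambda(\sigma')|\leq C'(\lceil\sigma\rceil-\sigma')$ for a constant $C'\geq C$ independent of the $\gamma_j$. Hence
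$$\Big|\sum_j\mu(\gamma_j)\Big|\leq|\lambda(\sigma')|+C(\sigma'-\sigma)\leq C'(\lceil\sigma\rceil-\sigma).$$

For (A1), let $|t|<1/C$. The image of $\Ii\setminus\Ii'$ under $\id+t\mu$ lies in finitely many translates of $\Ii$. On $\Ii'$ the map equals $\psi:=\id+t\lambda$. Any sequence in $\Ii'$ has a convergent subsequence $\gamma_n\to\theta$. By \eqref{eq: lipschitz}, $\psi(\gamma_n)\to\psi(\theta)$ and $\psi(\gamma_n)\leq\psi(\theta)$ for large $n$. So $\psi(\gamma_n)$ is not strictly decreasing, and $\psi(\Ii')$ satisfies the DCC.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lem: tame admissible}, Proposition \ref{prop: construction} applies with $R=\Ii(d)$ and $\cM=\cA_s(\Ii,\Ii')$. This gives (1), with $\Ii_0=\bigcup_i\phi_i(\Ii)$.

For (2), suppose that all projective $\Qq$-factorial pairs in $\cP(d,\Ii)$ have decompositions with weights $a_1,\dots,a_l$. Let $\gamma\in\Ii(d)$. Taking a product with an abelian variety and then a dlt modification, we find such a pair with $K_X+B\equiv0$ and with $\gamma$ among its coefficients. By Lemma \ref{lem: rigid}, applied to a general complete intersection curve, all $B_i$ are $\Qq$-divisors. Hence $\gamma\in\Span_\Qq\{a_1,\dots,a_l\}$. This holds for all $\gamma\in\Ii(d)$, so $l\geq k(d,\Ii)$.
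\end{proof}

\section{Obstructions to uniform decompositions}\label{sec5}

\subsection{Imposing a linear relation}
We refer to \cite{Ful93} for toric geometry.

\begin{lem}\label{lem: toric}
Let $x_1,\dots,x_d$ be local coordinates at a closed point $w$ of a smooth variety $W$. Let $u,u'\in\Zz^d_{>0}$ be primitive vectors and let $p\in\Zz_{>0}$. Assume that $q:=pu-u'$ has entries of both signs and that $q_d=0$. Then there is a projective birational morphism $\pi:X\to W$, which is an isomorphism over $W\setminus\{w\}$, with the following property.

Let $\Delta$ be a boundary equal to $\sum_{j<d}b_j\cdot(x_j=0)$ near $w$, and let $\Delta_X$ be its strict transform. Then $K_X+\Delta_X$ is $\Rr$-Cartier if and only if
\begin{equation}\label{eq: relation}
\sum_{j<d}q_j(1-b_j)=p-1.
\end{equation}
In this case $K_X+\Delta_X\geq\pi^*(K_W+\Delta)$, and $(X,\Delta_X)$ is lc near $\pi^{-1}(w)$. It is klt there if all $b_j<1$.
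\end{lem}
\begin{proof}
Choose $c\in\Zz_{>0}$ such that the polyhedron
$$\Theta:=\{y\in\Rr^d_{\geq0}\mid\langle pu,y\rangle\geq c,\ \langle u',y\rangle\geq c\}$$
has integral vertices. The monomials with exponents in $\Theta$ generate an $\mathfrak m_w$-primary ideal, and we let $\pi$ be its normalized blow-up. The assertions are \'etale local on $W$. So we may assume that $W=\mathbb A^d$ and that $X$ is the toric variety of the normal fan of $\Theta$.

Since $q$ has entries of both signs, all $d+2$ inequalities define facets of $\Theta$. So the primitive generators of the rays are $e_1,\dots,e_d,u,u'$. A vertex of $\Theta$ is non-zero, so it lies on at most $d+1$ facets. Equality holds exactly for the vertices on the $i$-th axis with $q_i=0$, and $i=d$ gives such a vertex. The corresponding cone is generated by $u$, $u'$, and the $e_j$ with $j\neq i$. Up to scaling, the only linear relation among these vectors is $pu-u'=\sum q_je_j$. All other maximal cones are simplicial.

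Put $b_d:=0$. The divisor $K_X+\Delta_X$ is $\Rr$-Cartier if and only if the assignment $e_j\mapsto1-b_j$, $u\mapsto1$, $u'\mapsto1$ extends linearly to each maximal cone. By the above, this is \eqref{eq: relation}. A toric pair with an invariant boundary is lc, and it is klt if all coefficients are less than $1$.

Finally, the exceptional divisor of $u$ has log discrepancy $\sum_ju_j(1-b_j)\geq u_d\geq1$ with respect to $(W,\Delta)$, and similarly for $u'$. So $K_X+\Delta_X\geq\pi^*(K_W+\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: counterexample}]
Fix an irrational number $\alpha\in(0,1)$. Choose an infinite set $I\subset\Zz_{>0}$ along which $\gamma_n:=n\alpha-\lfloor n\alpha\rfloor$ is increasing. Then
$$\Ii:=\{0,1,\alpha,1-\alpha\}\cup\{\gamma_n\mid n\in I\}$$
satisfies the DCC. On $W:=\Pp^1\times\Pp^{d-1}$ take general divisors $D_1,D_2,D_3$ of bidegrees $(2,d)$, $(0,1)$, $(2,d)$. For $n\in I$ put
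$$\Delta^n:=\alpha D_1+\gamma_nD_2+(1-\alpha)D_3.$$
Then $(W,\Delta^n)$ is log smooth and klt, and $K_W+\Delta^n$ has bidegree $(0,\gamma_n)$.

Let $w$ be a general point of $D_1\cap D_2$, with coordinates such that $D_j=(x_j=0)$ for $j=1,2$. Apply Lemma \ref{lem: toric} with
$$p:=n-\lfloor n\alpha\rfloor,\qquad u:=(n+1,1,\dots,1),\qquad u':=(p(n+1)-n,\ p+1,\ p,\dots,p).$$
Since $d\geq3$, the vector $u'$ is primitive and $q=(n,-1,0,\dots,0)$ has $q_d=0$. Equation \eqref{eq: relation} reads
\begin{equation}\label{eq: steep}
b_2-\gamma_n=n(b_1-\alpha).
\end{equation}
Let $X^n$ be the resulting variety and $B^n$ the strict transform of $\Delta^n$. Then $(X^n,B^n)$ is a projective klt pair with $\kappa_\iota(X^n,K_{X^n}+B^n)\geq0$.

Consider any decomposition $B^n=\sum a_iB_i$, and let $y_i$ be the coefficient in $B_i$ of the strict transform of $D_1$. Lemma \ref{lem: rigid}, applied to a general fiber of $X^n\to\Pp^{d-1}$, shows that $y_i$ is rational. Each $B_i$ is a boundary supported on $\Supp B^n$ which satisfies \eqref{eq: steep}. Thus
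$$y_i\in\Qq,\qquad|y_i-\alpha|\leq\tfrac1n,\qquad\sum a_iy_i=\alpha.$$
In particular some $y_i$ lies in $(\alpha,\alpha+\frac1n]$. No DCC set meets this interval for all $n\in I$.

Now choose a slope $\lambda$ with $\lambda(\alpha)=1$. Since $\sum\lambda(a_i)=0$,
$$1=\sum_i\lambda(a_i)y_i=\sum_i\lambda(a_i)(y_i-\alpha)\leq\frac1n\sum_i|\lambda(a_i)|.$$
So given weights can serve only finitely many $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: criterion}}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
If (2) holds, Proposition \ref{prop: construction} with $R=\Ii(d)$ and $\cM=\cA_s(\Ii,\Ii')$ gives (1) with $k(d,\Ii)$ terms. This number is minimal by Theorem \ref{thm: main}(2).

Assume (1) and fix $s$. Adding up integral sums, we find a relation
$$\sum_{\gamma\in\Ii^{[s]}\setminus\{0\}}n_\gamma\gamma=N+1$$
with positive integers $n_\gamma$ and $N$. Put $n_\gamma:=0$ for all other $\gamma\in\Ii$. Let $n:=s+1$ and $d:=N+n$. Let $a_1,\dots,a_k$ and $\Ii_0\ni0$ be the weights and the DCC set given by (1) in dimension $d$. Fix a finite set $S$ with $\Ii^{[s]}\subset S\subset\Ii$.

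\medskip
\noindent\textbf{Step 1}. We construct a pair whose singularities detect all sums of $s$ elements of $S$.

For $\tau=(\gamma_1,\dots,\gamma_s)\in S^s$, put $\sigma_\tau:=\sum\gamma_j$. Let $m_{\gamma,\tau}$ be the number of occurrences of $\gamma$ in $\tau$, increased by $n-\lceil\sigma_\tau\rceil$ if $\gamma=1$. Let $P\to\Pp^n$ be the blow-up of distinct points $p_\tau$, with exceptional divisors $E_\tau$, and let $H$ be the pullback of a hyperplane. Choose an integer $M>n$ so large that all divisors $A_\gamma:=MH-\sum_\tau m_{\gamma,\tau}E_\tau$, $\gamma\in S$, are the sum of $H$ and a base point free divisor.

For $\gamma\in S\setminus\{0\}$, take a general member of $|\mathcal O(n_\gamma)\boxtimes\mathcal O(A_\gamma)|$ on $\Pp^N\times P$. By Bertini's theorem these divisors are irreducible, and together with the $\Pp^N\times E_\tau$ they have simple normal crossings. Any $l\leq s$ of them meet, since each class is the sum of the pullback of $H$ and a nef class. Let $D_\gamma$ be their images in $W:=\Pp^N\times\Pp^n$.

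Let $\phi:S\to[0,1]$ satisfy $\phi(0)=0$ and $\phi(1)=1$. The log discrepancy of $\Pp^N\times E_\tau$ with respect to $(W,\sum\phi(\gamma)D_\gamma)$ is
\begin{equation}\label{eq: discrepancy}
n-\sum_\gamma m_{\gamma,\tau}\phi(\gamma)=\lceil\sigma_\tau\rceil-\sum_{j=1}^s\phi(\gamma_j).
\end{equation}
In particular $(W,\Delta:=\sum\gamma D_\gamma)$ is lc. The divisor $K_W+\Delta$ has bidegree $(0,e)$ with $e\geq0$.

\medskip
\noindent\textbf{Step 2}. We impose the rational relations.

Let $\gamma_1,\dots,\gamma_l$ be distinct elements of $(S\cap\Ii')\setminus\{0,1\}$, with $l\leq s$. Choose an integral basis of the space of vectors $(q_1,\dots,q_{l+1})\in\Qq^{l+1}$ such that
\begin{equation}\label{eq: short relation}
\sum_{j=1}^lq_j(1-\gamma_j)+q_{l+1}=0.
\end{equation}
Each basis vector has entries of both signs, because $1-\gamma_j>0$. Extend it by zeros to $q\in\Zz^d$. Since $l+1<d$, we have $q_d=0$.

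Choose a general point of $D_{\gamma_1}\cap\dots\cap D_{\gamma_l}$. It lies on no other $D_\gamma$ and on no $\Pp^N\times\{p_\tau\}$, and there are coordinates at it with $D_{\gamma_j}=(x_j=0)$. Apply Lemma \ref{lem: toric} there, with $p=1$, $u=(c,\dots,c,1)$ for $c\gg0$, and $u'=u-q$. For $\Delta$, equation \eqref{eq: relation} is \eqref{eq: short relation}.

We do this at distinct points, for all the finitely many choices of $\{\gamma_1,\dots,\gamma_l\}$ and of a basis vector. Let $X\to W$ be the resulting morphism and $B$ the strict transform of $\Delta$. By Lemma \ref{lem: toric}, $(X,B)$ is a projective lc pair and $K_X+B$ is pseudo-effective. The components with coefficient outside $\Ii'$ avoid the modified points, so they are Cartier. Hence $(X,B)\in\cP(d,\Ii,\Ii')$.

Take a decomposition $B=\sum a_iB_i$ with $B_i\in\Ii_0$. Let $\phi_i(\gamma)$ be the coefficient in $B_i$ of the strict transform of $D_\gamma$, and put $\phi_i(0):=0$. All coefficients are at most $1$, so $\phi_i(1)=1$. The maps $\phi_i:S\to\Ii_0$ have the following properties.
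\begin{itemize}
\item[(a)] $\sum a_i\phi_i=\id$.
\item[(b)] $\sum_j\phi_i(\gamma_j)\leq\lceil\sum_j\gamma_j\rceil$ for all $\gamma_1,\dots,\gamma_s\in S$. This follows from \eqref{eq: discrepancy}, since $(X,B_i)$ is lc.
\item[(c)] $\phi_i-\id$ satisfies (A3) for elements of $S\cap\Ii'$. Indeed, $K_X+B_i$ is $\Rr$-Cartier, so \eqref{eq: short relation} still holds with $\phi_i(\gamma_j)$ in place of $\gamma_j$. Any relation in (A3) reduces to this form after collecting equal terms and discarding $0$ and $1$.
\item[(d)] $\phi_i(\Ii^{[s]})\subset\Qq$. This is Lemma \ref{lem: rigid} for a general line in a general fiber of $X\to\Pp^n$.
\end{itemize}

\medskip
\noindent\textbf{Step 3}. We pass from $S$ to $\Ii$ and conclude.

The weights and $\Ii_0$ do not depend on $S$. For each $\gamma\in\Ii$, the set $\{\bm y\in\Ii_0^k\mid\sum a_iy_i=\gamma\}$ is finite and non-empty. The product of these sets is compact. Each instance of (b), (c), or (d) is a condition on finitely many factors, and any finite number of instances can be satisfied by Step 2. So there are maps $\phi_i:\Ii\to\Ii_0$ which satisfy (a)--(d) with $\Ii$ in place of $S$.

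Put $\mu_i:=\phi_i-\id$. By (a),
$$\id+a_i\mu_i=(1-a_i)\id+a_i\phi_i,\qquad\id-a_i\mu_i=a_i\id+\sum_{j\neq i}a_j\phi_j.$$
Both are convex combinations of maps which have DCC image and satisfy (b). So $\mu_i$ satisfies (A1) and (A2) with $t=a_i$, and $\mu_i\in\cA_s(\Ii,\Ii')$ by (c).

Given a slope $\lambda$, put
$$\mu:=\sum_i\lambda(a_i)\mu_i=\sum_i\lambda(a_i)\phi_i\in\cA_s(\Ii,\Ii').$$
For $\gamma\in\Ii^{[s]}$, (d) and (a) give $\mu(\gamma)=\lambda(\sum a_i\phi_i(\gamma))=\lambda(\gamma)$. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm: tame}}

\begin{lem}\label{lem: recognize tame}
Assume that $\Lambda:=\Span_\Qq\Ii$ is finite-dimensional, and that for every slope $\lambda$,
\begin{itemize}
\item[(i)] $\{\gamma+t\lambda(\gamma)\mid\gamma\in\Ii\}$ satisfies the DCC for some $t>0$, and
\item[(ii)] $\lambda(\gamma_n)\to\lambda(\theta)$ whenever a sequence $\gamma_n\in\Ii$ converges to $\theta$.
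\end{itemize}
Then $\Ii$ is tame.
\end{lem}
\begin{proof}
Applying (ii) to the slopes which vanish on $\Lambda$, we get $\bar\Ii\subset\Lambda$. Let $1,r_1,\dots,r_c$ be a basis of $\Lambda$. For $\bm v\in\Rr^c$, let $\psi_{\bm v}:\Lambda\to\Rr$ be the $\Qq$-linear map with $1\mapsto1$ and $r_j\mapsto v_j$. It is the restriction of $\id+\lambda$ for some slope $\lambda$.

The points $\bm v$ for which $\psi_{\bm v}(\Ii)$ satisfies the DCC form a convex set. By (i), it is a neighborhood of $\bm r=(r_j)$. So it contains rational points $\bm v_0,\dots,\bm v_c$ with $\bm r=\sum\rho_i\bm v_i$, where $\rho_i>0$ and $\sum\rho_i=1$.

Let $\gamma_n\in\Ii$ converge to $\theta$. By (ii), $\psi_{\bm v_i}(\gamma_n)\to\psi_{\bm v_i}(\theta)$. By the DCC, $\psi_{\bm v_i}(\theta-\gamma_n)$ is a non-negative rational number for large $n$. Since $\theta-\gamma_n=\sum\rho_i\psi_{\bm v_i}(\theta-\gamma_n)$, condition \eqref{eq: tame} holds for large $n$. The $\rho_i$ do not depend on the sequence, so $\Ii$ is tame.
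\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: tame}]
Assume (1). By compactness of $[0,1]$, a tame set has finite-dimensional span, so (4) follows from Theorem \ref{thm: main}. For (2), we may replace $\Ii$ by the tame set $\Ii\cup F$. By Lemma \ref{lem: tame admissible}, the restrictions of slopes to $\Ii$ form a subspace $\cM\subset\cA_s(\Ii,\Ii)$. Apply Proposition \ref{prop: construction} with a set $R$ which spans $\Span_\Qq\Ii$. The resulting maps $\phi_i$ are $\Qq$-linear and rational on $R$, so $\phi_i(\Ii)\subset\Qq$. This proves (2). Clearly (2) implies (3).

Assume (3). We check the hypotheses of Lemma \ref{lem: recognize tame}. Let $L_1,\dots,L_5$ be lines in $\Pp^2$, general subject to $L_1,L_2,L_3$ being concurrent. First take $F=\emptyset$ and decompose the boundaries $\gamma L_1+L_3+L_4+L_5$. We can write every $\gamma\in\Ii$ as $\sum a_iy_i$, with fixed weights and with $y_i$ in a fixed rational DCC set. So $\Span_\Qq\Ii$ is finite-dimensional. Moreover $\gamma+t\lambda(\gamma)=\sum(a_i+t\lambda(a_i))y_i$, which gives (i) for small $t$.

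Next let $\gamma_n\to\theta$. By the DCC we may assume that $\gamma_n\leq\theta$. Take $F=\{1-\theta\}$, with weights $a_i'$, and decompose the lc boundaries
$$\gamma_nL_1+(1-\theta)L_2+L_3+L_4+L_5.$$
The log discrepancy of the blow-up of the triple point gives $\theta-\gamma_n=\sum a_i'z_{i,n}$ with $z_{i,n}\in\Qq_{\geq0}$. Hence $z_{i,n}\to0$, and $\lambda(\theta-\gamma_n)=\sum\lambda(a_i')z_{i,n}\to0$. This is (ii), so (1) holds.

Finally assume (4). Choose a basis $1,r_1,\dots,r_c\in\Ii$ of $\Span_\Qq\Ii$. Let $\lambda$ be a slope, and let $\gamma_n\in\Ii$ converge to $\theta$. Put
$$F:=\{1-r_1,\dots,1-r_c,\ \theta,\ 1-\theta\},\qquad s:=c+2.$$
By Theorem \ref{thm: criterion}, some $\mu\in\cA_s(\Ii\cup F,\Ii)$ agrees with $\lambda$ at $r_1,\dots,r_c$ and at $1-\theta$. Every $\gamma\in\Ii$ is a rational affine function of $r_1,\dots,r_c$, so (A3) gives $\mu=\lambda$ on $\Ii$. Now (A1) gives (i). Applying (A2) to $\gamma_n+(1-\theta)$ gives $t|\lambda(\gamma_n)-\lambda(\theta)|\leq\theta-\gamma_n$ for large $n$, which proves (ii). So (1) holds by Lemma \ref{lem: recognize tame}.
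\end{proof}

\begin{rem}
Theorem \ref{thm: criterion} treats all dimensions at once. Its proof shows that condition (2) for the single value $s(d,\Ii)$ suffices in dimension $d$, and that condition (2) for a given $s$ is necessary in a dimension depending only on $s$ and $\Ii$. We do not obtain an exact criterion in one fixed dimension $d\geq3$. The integer $s(d,\Ii)$ is not effective, because it depends on Theorems \ref{thm: hmx} and \ref{thm: uniform polytope}.
\end{rem}

\end{document}
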